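\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Curved fronts for gradient systems]{Curved traveling fronts of arbitrary aperture\\ for gradient reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct V-shaped, pyramidal, and conical traveling fronts for the system
$v_t=\Delta v-\nabla W(v)$ in $\R^N$, for every speed above the maximal planar speed,
that is, for every aperture. Such fronts were known for scalar equations, for
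order-preserving systems, and for almost planar interfaces. We assume no comparison
principle, no symmetry of $W$, and no nondegeneracy of the planar fronts. Different faces
of a pyramid may carry different profiles, and in the plane this gives traveling triple
junctions. We also show that every convex cone with the right normal speed is the
asymptotic cone of a front. The solutions come from minimizing an exponentially weighted
energy. Their shape is determined by a weighted inequality around planar fronts, valid for
perturbations of any size, together with a sliding argument.
\end{abstract}

\maketitle

\section{Introduction}

We consider the reaction-diffusion system
\begin{equation}\label{parabolic}
v_t=\Delta v-\nabla W(v)\quad\text{in }\R^N\times\R,
\end{equation}
where $N\ge2$ and $v$ takes values in $\R^m$. Write $x=(x',y)\in\R^{N-1}\times\R$, and let
$e$ be the unit vector in the $y$ direction. A function $v=u(x',y-ct)$ solves
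\eqref{parabolic} when
\begin{equation}\label{problem}
\F u:=\Delta u+cu_y-\nabla W(u)=0 .
\end{equation}
By a \emph{wave} we mean a bounded solution of \eqref{problem} in $\R^N$. We look for waves
that invade the equilibrium $u=0$ along an interface which is not a hyperplane.

The potentials and the planar fronts that we use are the following.

\begin{defi}\label{defW}
Let $W\in C^2(\R^m)$ satisfy $W(0)=0$, $\nabla W(0)=0$, $\inf W<0$, and, for some $M>0$,
\begin{equation}\label{coerc}
p\cdot\nabla W(p)>0\quad\text{for }|p|\ge M .
\end{equation}
Define $c_*>0$ by
\begin{equation}\label{cstar}
c_*^2:=\sup\Big\{-2\int_\R e^sW(\varphi)\,ds\ :\ \varphi\in C_c^\infty(\R;\R^m),\
\int_\R e^s|\varphi'|^2ds=1\Big\}.
\end{equation}

{\rm(a)} We call $W$ admissible if all eigenvalues of $D^2W(0)$ are larger than $-c_*^2/4$.

{\rm(b)} A fastest front is a bounded solution $U\not\equiv0$ of $U''+c_*U'=\nabla W(U)$ in
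$\R$ such that $e^{c_*s/2}U(s)$ is bounded.
\end{defi}

Admissibility is automatic when $0$ is a local minimum of $W$, degenerate or not. It also
allows $0$ to be unstable, provided that the invasion is of pushed type. Fastest fronts exist
for every admissible $W$. The name reflects the known fact that $c_*$ is the maximal speed of
steep planar fronts invading $0$; see \cite{LMN,OR} and Proposition~\ref{planar}.

Given $c>c_*$, define $\alpha\in(0,\pi/2)$ and a set $S$ of unit vectors by
\[
\cos\alpha=c_*/c,\qquad S:=\{\nu\in\R^N:\ |\nu|=1,\ \nu\cdot e=\cos\alpha\}.
\]
For $\nu\in S$ and a fastest front $U$, the function $U(x\cdot\nu)$ is a wave. The problem is
to join these tilted planar waves into a curved one. Our main result does so for every
$\alpha$. In its statement, $\{\sigma=0\}$ is the interface, and $\rho$ measures the horizontal
separation from its edges or from its tip.

\begin{theo}\label{Main}
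Let $W$ be admissible, $N\ge2$, and $c>c_*$.

{\rm(i)} Let $k\ge2$, let $\nu_1,\dots,\nu_k\in S$ be distinct, let $h_1,\dots,h_k\in\R$, and
let $U_1,\dots,U_k$ be any fastest fronts. Set
\[
s_i:=x\cdot\nu_i+h_i,\qquad \sigma:=\min_is_i,\qquad
\rho_i:=\min_{j\ne i}(s_j-s_i),\qquad\rho:=\max_i\rho_i ,
\]
and $P_i:=\{\rho_i\ge0\}=\{\sigma=s_i\}$. There exist a wave $u$ and positive constants $C$
and $\kappa$ such that
\begin{equation}\label{pyr}
|u-U_i(\sigma)|\le Ce^{-\kappa\rho}\,e^{-c_*\sigma/2}\quad\text{in }P_i,\qquad i=1,\dots,k.
\end{equation}
This wave minimizes $\int e^{cy}\{\frac12|\nabla u|^2+W(u)\}\,dx$ with respect to compactly
supported perturbations.

{\rm(ii)} Let $N\ge3$ and let $U$ be a fastest front. Set
\[
\rho:=|x'|,\qquad A:=\frac{N-2}{c_*},\qquad
\sigma:=y\cos\alpha-\rho\sin\alpha+A\log\Big(\rho+\frac{A}{\sin\alpha}\Big).
\]
There exists a wave $u=u(|x'|,y)$ such that
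\begin{equation}\label{cone}
|u-U(\sigma)|\le C(1+\rho)^{-1/3}\,e^{-c_*\sigma/2}\quad\text{in }\R^N.
\end{equation}

{\rm(iii)} Suppose in {\rm(i)} that $U_i(s)$ tends, as $s\to-\infty$, to a nondegenerate
global minimum point of $W$. Then, for every $J>0$,
\[
u-U_i(\sigma)\to0\quad\text{as }\rho\to\infty,\text{ uniformly in }P_i\cap\{\sigma\ge-J\rho\}.
\]
The same holds in {\rm(ii)}, with $U$ and $\R^N$ in place of $U_i$ and $P_i$.

{\rm(iv)} Let $K\subset S$ be closed and nonempty, let $\sigma_K(x):=\min_{\nu\in K}x\cdot\nu$,
and let $U$ be a fastest front. There exists a wave $u$ with asymptotic cone $\{\sigma_K=0\}$,
in the following sense. For every $\eta>0$, $u(x)\to0$ as $|x|\to\infty$ in
$\{\sigma_K\ge\eta|x|\}$. Moreover, if $\sigma_K(x_j)=0$ and $|x_j|\to\infty$, there are points
$\tilde x_j=x_j+o(|x_j|)$ and vectors $n_j\in K$ such that $u(\tilde x_j+x)-U(x\cdot n_j)\to0$
locally uniformly in $x$.
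\end{theo}

The sets $\{\sigma_K>0\}$ in (iv) are exactly the open convex cones whose boundary, translated
with velocity $ce$, advances into the cone with normal speed $c_*$ at every regular point.

For scalar equations the theory of curved fronts is well developed. Bonnet and Hamel \cite{BH}
found V-shaped fronts for combustion nonlinearities. In the bistable case, V-shaped and conical
fronts are due to Hamel, Monneau, and Roquejoffre \cite{HMR} and to Ninomiya and Taniguchi
\cite{NT}. Pyramidal fronts and fronts with general convex sections are due to Taniguchi
\cite{T1,T2} and to Kurokawa and Taniguchi \cite{KT}. See also \cite{GW} for polyhedral entire
solutions, and \cite{MRR} for the forced mean curvature flow, where the logarithmic term in
(ii) also appears. Many of these results have been extended to cooperative systems and to
two-species competition systems \cite{Wa,NiT,WLR,WNR}; a recent account is given in \cite{YS}.
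All these constructions rest on the comparison principle.

Without a comparison principle, the closest result is that of Haragus and Scheel \cite{HS}.
They obtain corners in the plane for general reaction-diffusion systems, by bifurcation from a
planar wave that satisfies spectral hypotheses. Their systems need not be gradient, but the
interface must be almost planar. In our notation, $\alpha$ must be small. To our knowledge, it
has remained open whether \eqref{parabolic} has V-shaped, pyramidal, or conical fronts of
arbitrary aperture. Theorem~\ref{Main} answers this question for all admissible potentials.

The energy with an exponential weight goes back to Fife and McLeod \cite{FM}. Heinze \cite{H}
turned it into an existence method through a constrained problem of the type \eqref{cstar}, and
Cabr\'e, C\'onsul, and Mand\'e \cite{CCM} carried out this method for boundary reactions in a
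half-plane. For gradient systems, the weighted energy has produced fronts on the line and in
cylinders \cite{Mu,LMN,Ri,AK,OR}, and two-dimensional waves joining two standing heteroclinics
\cite{O}. In these problems the energy selects the speed. Here the speed is prescribed and is
larger than $c_*$, and the shape has to be imposed from infinity.

The profiles $U_i$ in Theorem~\ref{Main} may lead to different wells of $W$. The wave then
leaves phase boundaries behind its edges, and this is why (iii) excludes the region directly
below them. In the plane we can describe that region as well. We call a nonconstant solution of
$V''=\nabla W(V)$ a \emph{standing wall} if $\int_\R\{\frac12|V'|^2+W(V)-\min W\}<\infty$.

\begin{theo}\label{junction}
Let $W$ be admissible, $N=2$, and $c>c_*$. Let $U_1$ and $U_2$ be fastest fronts whose limits
$a_1$ and $a_2$ at $-\infty$ are nondegenerate global minimum points of $W$. Let $u$ be the wave
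of Theorem~{\rm\ref{Main}(i)} with $\nu_1=(\sin\alpha,\cos\alpha)$,
$\nu_2=(-\sin\alpha,\cos\alpha)$, and $h_1=h_2=0$. Then
\begin{equation}\label{sectors}
\lim_{T\to\infty}u(Tx)=
\begin{cases}
0&\text{if }y>|x'|\tan\alpha,\\
a_1&\text{if }y<|x'|\tan\alpha\text{ and }x'<0,\\
a_2&\text{if }y<|x'|\tan\alpha\text{ and }x'>0.
\end{cases}
\end{equation}
Every limit of translates $u(x_j+\cdot)$ with $x_j\cdot e\to-\infty$ is independent of $y$, and
is either a global minimum point of $W$ or a standing wall. If no standing wall occurs in this
way, then $a_1=a_2$ and $u\to a_1$ uniformly as $y\to-\infty$.
\end{theo}

When $a_1\ne a_2$, this is a traveling triple junction. Stationary triple junctions, for wells of
equal depth, were constructed in \cite{BGS,AG,SS}. Chen, Chien, and Huang \cite{CCH} obtained
three-phase traveling waves in a strip, for a class of symmetric potentials.

\begin{rema}
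For an example, take $m=2$ and $W(p)=F(|p|)+\eps p_1^2p_2^2$, where $F(0)=0$,
$F'(r)=r(r^2-\beta)(r^2-1)$, $0<\beta<1/3$, and $0<\eps<1/2$. The derivative $\partial_{12}W$
changes sign in each quadrant, so the system is neither cooperative nor competitive. Since
$W(p)\ge F(|p|)$ with equality on the axes, $c_*$ is the speed of the scalar bistable front for
$F$. Placing this front on the four half-axes gives fastest fronts that lead to the four
nondegenerate global minima $(\pm1,0)$, $(0,\pm1)$. Theorem~\ref{junction} applies to any two
of them.
\end{rema}

We now describe the proof. We minimize the weighted energy in a half-space $\{y<L\}$, with the
desired shape as boundary datum, and let $L\to\infty$. The danger is that the solution forgets
the datum, because the large disturbance created at the edges might spread over the faces.
This is excluded by an inequality of the form
\[
\int w\,|f|^2\,dx\le C\int w\,|\F(U+f)|^2\,dx ,
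\]
which holds for suitable weights $w$ and with no smallness condition on $f$
(Proposition~\ref{key}). It is a consequence of \eqref{cstar}. The multiplier in its proof is a
stationary version of the one in the monotonicity formulas of Struwe \cite{St} and Ilmanen
\cite{I}. If the interface overshoots its intended position by a distance $R$, the inequality
shows that this happens only where $\rho=O(R)$. We then slide a rounded interface until it
touches the solution, in the spirit of Berestycki and Nirenberg \cite{BN}. For large $R$, the
contact point would produce an invasion faster than $c_*$, which the same inequality forbids.

We make no claim about uniqueness or nonlinear stability of the waves, nor about faces that
carry planar fronts slower than $c_*$.

Section~\ref{secplanar} contains the facts we need on planar fronts, and
Section~\ref{seckey} proves the weighted inequality. Section~\ref{sectrunc} introduces the
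problem in a half-space and the sliding argument. Pyramids and cones are treated in
Sections~\ref{secpyr} and~\ref{seccone}. Section~\ref{secwake} studies the region behind the
interface and proves Theorem~\ref{junction}. The proof of Theorem~\ref{Main} is completed in
Section~\ref{secfinal}.

\section{Planar fronts}\label{secplanar}

From now on $W$ is admissible and $c>c_*$. We fix positive numbers $\mu<c_*^2/4$ and $\delta<M$
such that
\begin{equation}\label{near0}
p\cdot\nabla W(p)\ge-\mu|p|^2\quad\text{and}\quad W(p)\ge-\tfrac\mu2|p|^2\qquad\text{for }|p|\le\delta .
\end{equation}
We also fix $\lambda\in(c_*/2,c_*)$ with $\lambda^2-c_*\lambda+\mu<0$, and set
\[
\lambda_1:=2\lambda-c_*\in(0,c_*),\qquad b:=c\sin\alpha .
\]
Every wave satisfies $|u|\le M$. Indeed, some limit of translates of $u$ attains the value
$\sup|u|$, and we apply the maximum principle to the square of its modulus, using \eqref{coerc}.
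In particular, $|U|\le M$ for every fastest front.

\subsection{A maximum principle}
Where a solution is small, its modulus is a subsolution of a scalar linear equation. Define
$\beta_0>0$ by $2\lambda\beta_0=-(\lambda^2-c_*\lambda+\mu)$. We say that $\phi\in C^2(\R^N)$ is
a \emph{gauge} if
\[
|\nabla\phi|\le1,\qquad c\phi_y\ge c_*,\qquad|\Delta\phi|\le\beta_0 .
\]

\begin{lem}\label{mp}
Let $u\in C(\overline D)$ solve \eqref{problem} in an open set $D$, with $|u|\le\delta$. Assume
that $e^{\tilde\lambda\tilde\phi}u$ is bounded in $D$ for some gauge $\tilde\phi$ and some
$\tilde\lambda\in[c_*/2,\lambda]$. If $\phi$ is a gauge, $C_1>0$, and
$|u|\le C_1e^{-\lambda\phi}$ on $\partial D$, then the same bound holds in $D$.
\end{lem}

\begin{proof}
Let $\mathcal L=\Delta+c\partial_y+\mu$. By \eqref{near0}, $\mathcal L|u|\ge0$ where $u\neq0$. Both
$\Theta=e^{-\lambda\phi}$ and $\Theta=e^{-\tilde\lambda\tilde\phi}$ satisfy
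$\mathcal L\Theta\le-\lambda\beta_0\Theta$. Hence
$\Psi=\exp(-\tilde\lambda\tilde\phi+\eps\sqrt{1+|x|^2})$ satisfies $\mathcal L\Psi<0$ for small
$\eps>0$, and $|u|/\Psi\to0$ at infinity. If the conclusion fails, then
$(|u|-C_1e^{-\lambda\phi})/\Psi$ attains a maximum $\tau>0$ at a point of $D$. There the function
$|u|-C_1e^{-\lambda\phi}-\tau\Psi$ has a maximum equal to zero, while $\mathcal L$ applied to it is
positive. This is impossible.
\end{proof}

\subsection{The variational front}
For $\gamma>0$, we say that a solution of $U''+\gamma U'=\nabla W(U)$ in $\R$ is
\emph{$\gamma$-minimal} if
\begin{equation}\label{minimal}
\int_\R e^{\gamma s}\Big\{\tfrac12|U'+f'|^2+W(U+f)-\tfrac12|U'|^2-W(U)\Big\}ds\ge0
\end{equation}
for all Lipschitz $f$ with compact support. A global minimum point of $W$, regarded as a constant
solution, is $\gamma$-minimal for every $\gamma$. The next result is essentially contained in
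\cite{Mu,LMN,OR}. We include a proof under our hypotheses.

\begin{propo}\label{planar}
Fastest fronts exist. The constant $0$ and all fastest fronts are $c_*$-minimal. Every fastest
front satisfies
\begin{equation}\label{decayU}
|U^{(j)}(s)|\le C\min\{1,e^{-\lambda s}\},\qquad 0\le j\le3 .
\end{equation}
\end{propo}

\begin{proof}
We use the weighted Poincar\'e inequality
$\int e^{\gamma s}|V|^2\le4\gamma^{-2}\int e^{\gamma s}|V'|^2$, which follows from one integration
by parts; see for instance the proof of \cite[Lemma~2.1]{CCM}. Since $W(p)\ge-C|p|^2$, it shows
that the supremum in \eqref{cstar} is finite. The supremum is positive because $\inf W<0$. Let
\[
\Gamma(V):=\int_\R e^{c_*s}|V'|^2ds,\qquad E(V):=\tfrac12\Gamma(V)+\int_\R e^{c_*s}W(V)\,ds ,
\]
on the space $X$ of bounded functions in $H^1(\R,e^{c_*s}ds)$. A translation multiplies $E$ and
$\Gamma$ by the same factor. Thus \eqref{cstar}, a rescaling, and density give $E\ge0$ on $X$.
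In particular, $0$ is $c_*$-minimal.

By \eqref{cstar} there are also compactly supported $V_j$ with $E(V_j)/\Gamma(V_j)\to0$.
Projecting $V_j$ onto the ball of radius $M$ does not increase this quotient for large $j$, by
\eqref{coerc}. So we may assume that $|V_j|\le M$. If $|V_j|\le\delta$ on $[s_0,\infty)$, then
\eqref{near0} and the Poincar\'e inequality yield
\begin{equation}\label{lowerE}
E(V_j)\ge\Big(\frac12-\frac{2\mu}{c_*^2}\Big)\Gamma(V_j)-Ce^{c_*s_0}.
\end{equation}
Letting $s_0\to-\infty$, we see that $|V_j|\le\delta$ cannot hold on all of $\R$ for large $j$.
Translate so that $|V_j(0)|=\delta$ and $|V_j|\le\delta$ on $[0,\infty)$. By \eqref{lowerE},
$\Gamma(V_j)$ is bounded, and hence $E(V_j)\to0$. A subsequence converges weakly and locally
uniformly to some $U\in X$ with $|U(0)|=\delta$. Now write
\[
E(V)=\frac12\int e^{c_*s}\big(|V'|^2-\mu|V|^2\big)ds+\int e^{c_*s}\Big(W(V)+\frac\mu2|V|^2\Big)ds .
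\]
The first term is a nonnegative quadratic form, so it is weakly lower semicontinuous. In the second
we use Fatou's lemma for $s>0$ and dominated convergence for $s<0$. It follows that $E(U)\le0$.
Hence $U$ minimizes $E$ and solves $U''+c_*U'=\nabla W(U)$. Since $e^{c_*s/2}U\in H^1(\R)$, it is
a fastest front.

Let now $U$ be any fastest front, and let $\nu\in S$. Apply Lemma~\ref{mp} to $U(x\cdot\nu)$ in
$\{x\cdot\nu>s_0\}$, with $s_0$ large and $\phi=\tilde\phi=x\cdot\nu$. This gives \eqref{decayU}
for $j=0$, and the equation gives the other bounds. Finally,
\[
\Big(e^{c_*s}\big\{W(U)-\tfrac12|U'|^2\big\}\Big)'=c_*e^{c_*s}\big\{\tfrac12|U'|^2+W(U)\big\}.
\]
Thus $E(U)=0\le E(U+f)$, which is \eqref{minimal}.
\end{proof}

\section{A weighted inequality}\label{seckey}

Fix a unit vector $n$ and write $x=sn+z$, with $z\perp n$. Given $\gamma>0$ and a smooth function
$g=g(z)$, set
\[
w:=e^{\gamma s+g(z)},\qquad Z:=ce-\gamma n-\nabla g,\qquad \|f\|_w^2:=\int w|f|^2dx ,
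\]
and
\begin{equation}\label{defq}
q:=\frac{\dv(wZ)}{w}=\gamma(c\,n\cdot e-\gamma)+c\,e\cdot\nabla g-|\nabla g|^2-\Delta g .
\end{equation}
Note that $q$ depends only on $z$. We write $\partial_Z=Z\cdot\nabla$, and $|D^2g|$ denotes the
operator norm.

\begin{propo}\label{key}
Let $U=U(s)$ be $\gamma$-minimal, and assume that $U$ is constant or that $c\,n\cdot e=\gamma$. Let
$\Omega$ be a smooth domain with outer normal $\mathbf n$. Let $f\in C^2(\overline\Omega;\R^m)$ have
compact support and vanish on $\partial\Omega$. Suppose that
\[
q\ge2|D^2g|\ \text{ on }\supp f,\qquad Z\cdot\mathbf n\ge0\ \text{ on }\partial\Omega\cap\supp f .
\]
Then, with norms taken over $\Omega$,
\begin{equation}\label{key1}
\|\partial_Zf\|_w\le\|\F(U+f)\|_w .
\end{equation}
If in addition $q\ge q_0>0$, then
\begin{equation}\label{key2}
\|f\|_w\le\frac2{q_0}\,\|\F(U+f)\|_w .
\end{equation}
\end{propo}

\begin{proof}
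Let $v=U+f$ and $\Lambda=\frac12|\nabla v|^2+W(v)-\frac12|U'|^2-W(U)$. Either $U$ is constant or
$Z\cdot n=0$. In both cases,
\[
\partial_Zv=\partial_Zf\qquad\text{and}\qquad
\partial_Z\Lambda=\partial_Z\big\{\tfrac12|\nabla v|^2+W(v)\big\}.
\]
Since $ce=Z+\nabla\log w$, we have $w\F v=\dv(w\nabla v)+w\,\partial_Zv-w\nabla W(v)$. We take the
scalar product with $\partial_Zv$, and use $\partial_iZ_j=-g_{ij}$ and \eqref{defq}. This gives
\begin{equation}\label{identity}
w\,\F v\cdot\partial_Zf=w\Big\{|\partial_Zf|^2+q\Lambda+\sum_{i,j}g_{ij}\,\partial_iv\cdot\partial_jv\Big\}
+\dv\big(w\,\partial_Zv\cdot\nabla v-w\Lambda Z\big).
\end{equation}

On $\partial\Omega$ let $p=\partial_{\mathbf n}f$. Since $f=0$ there,
\[
\partial_Zv=(Z\cdot\mathbf n)p,\qquad\partial_{\mathbf n}v=\partial_{\mathbf n}U+p,\qquad
\Lambda=p\cdot\partial_{\mathbf n}U+\tfrac12|p|^2 .
\]
Hence the outward flux of the last term in \eqref{identity} is
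$\frac12w(Z\cdot\mathbf n)|p|^2\ge0$.

The sum in \eqref{identity} involves only derivatives in $z$, so it is at least
$-|D^2g|\,|\nabla_zf|^2$. Extend $f$ by zero outside $\Omega$. By \eqref{minimal}, for every $z$,
\[
\int_\R e^{\gamma s}\Lambda\,ds\ge\frac12\int_\R e^{\gamma s}|\nabla_zf|^2ds .
\]
Since $q$ and $D^2g$ do not depend on $s$, and $q\ge2|D^2g|$, integrating \eqref{identity} yields
$\|\partial_Zf\|_w^2\le\int w\,\F v\cdot\partial_Zf$. This implies \eqref{key1}. Inequality
\eqref{key2} then follows from $\int wq|f|^2=-2\int w\,f\cdot\partial_Zf$.
\end{proof}

Our first application is a Liouville theorem. It says that a $\gamma$-minimal equilibrium cannot be
invaded at a normal speed larger than $\gamma$. Here and below,
\[
H:=\{y<L\},\qquad L\in\R\cup\{+\infty\},
\]
and conditions on $\partial H$ are void when $L=+\infty$.

\begin{lem}\label{liouville}
Let the constant $a$ be $\gamma$-minimal, and let $c\,n\cdot e>\gamma$. Let $u$ be a bounded solution
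of \eqref{problem} in $H$, with $u=a$ on $\partial H$. If $|u-a|\le Ce^{-\lambda'x\cdot n}$ for some
$\lambda'>\gamma/2$, then $u\equiv a$.
\end{lem}

\begin{proof}
Take $g=-\theta\sqrt{1+|z|^2}$. Then
\[
q\ge\gamma(c\,n\cdot e-\gamma)-c\theta-\theta^2,\qquad|D^2g|\le\theta,\qquad
Z\cdot e\ge c-\gamma-\theta .
\]
So \eqref{key2} applies in $H$ when $\theta>0$ is small. By elliptic estimates,
$|u-a|+|\nabla u|\le C\min\{1,e^{-\lambda's}\}$, and this function has finite $\|\cdot\|_w$ norm.
Let $f=\zeta(x/T)(u-a)$, where $T\geq1$ and $\zeta$ is a cutoff function equal to $1$ in the unit
ball. Then $\F(a+f)$ vanishes for $|x|<T$ and is bounded by $C(|u-a|+|\nabla u|)$. Hence the
right-hand side of \eqref{key2} tends to zero as $T\to\infty$.
\end{proof}

\section{The problem in a half-space}\label{sectrunc}

In this section $(\sigma,\rho)$ is the pair from part (i) or from part (ii) of Theorem~\ref{Main}.
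In both cases $\sigma$ is $1$-Lipschitz, $\sigma_y=\cos\alpha$, and $\rho\ge0$ is $2$-Lipschitz and
independent of $y$. From now on, constants may depend on $W$, $c$, $N$, the normals $\nu_i$, and
the profiles. Unless we say otherwise, \emph{they do not depend on $L$, on the shifts $h_i$, or on
the solution}.

\subsection{Truncated solutions}
We will use boundary data $u_0\in C^3(\R^N;\R^m)$ such that
\begin{equation}\label{data}
|u_0|\le M,\qquad|D^ju_0|\le C_0\min\{1,e^{-\lambda\sigma}\}\quad\text{for }0\le j\le3 .
\end{equation}
A \emph{truncated solution} is a solution $u\in C^2(\overline H)$ of \eqref{problem} such that
$u=u_0$ on $\partial H$, $|u|\le M$, and $e^{c_*\sigma/2}u$ is bounded. No uniformity is required
in this last bound. Its \emph{overshoot} is the finite number
\[
R:=\max\big\{0,\ \sup\{\sigma(x):x\in\overline H,\ |u(x)|\ge\delta\}\big\}.
\]
By Schauder estimates, truncated solutions are uniformly bounded in $C^{2,1/2}(\overline H)$.

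\begin{lem}\label{exist}
If $L<\infty$ and $\sigma$ is bounded above in $H$, there exists a truncated solution that minimizes
$\int e^{cy}\{\frac12|\nabla u|^2+W(u)\}$ with respect to perturbations compactly supported in $H$.
If $u_0$ depends only on $(|x'|,y)$, there is also a truncated solution with this symmetry.
\end{lem}

\begin{proof}
Minimize the weighted energy in $H\cap B_T$ with boundary values $u_0$. By \eqref{coerc}, projection
onto the ball of radius $M$ does not increase the energy. Hence there is a minimizer with
$|u|\le M$, and it solves \eqref{problem}. In the symmetric case we minimize among symmetric
functions, and obtain the equation by averaging test functions over rotations. Now let $T\to\infty$
and use elliptic estimates. The function $e^{c_*\sigma/2}u$ is bounded because $\sigma$ is bounded
above.
\end{proof}

\subsection{The position of the interface}
We first round the edges of $\sigma$ at a large scale $\ell$. Near the edges, the level sets of the
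rounded function move with normal speed strictly larger than $c_*$.

\begin{lem}\label{round}
For each $\ell\ge1$ there is a smooth function $\phi_\ell$ such that
\[
\sigma-\ell\le\phi_\ell\le\sigma,\qquad c\,\partial_y\phi_\ell=c_*,\qquad|\nabla\phi_\ell|\le1,\qquad
|D^2\phi_\ell|\le C/\ell .
\]
For every $J>0$ there is $\eta>0$, independent of $\ell$, such that $|\nabla\phi_\ell|\le1-\eta$ in
$\{\rho\le J\ell\}$.
\end{lem}

\begin{proof}
In case (i), take $\phi_\ell=-\ell\log_k\sum_ik^{-s_i/\ell}$. Then
$\nabla\phi_\ell=\sum\pi_i\nu_i$, where $\pi_i=k^{-s_i/\ell}/\sum_jk^{-s_j/\ell}$, and
\[
|D^2\phi_\ell|\le\frac{\log k}{\ell},\qquad
1-|\nabla\phi_\ell|^2=\sum_{i<j}\pi_i\pi_j|\nu_i-\nu_j|^2 .
\]
The function $\rho$ is the gap between the two smallest $s_i$. So, where $\rho\le J\ell$, the two
largest weights $\pi_i$ are at least $k^{-1-J}$.

In case (ii), we have $\sigma=y\cos\alpha-\psi(\rho)$, with $0\le\psi'\le\sin\alpha$ and
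$|\psi''(r)|\le A/r^2$. Take $\phi_\ell=y\cos\alpha-\psi(\sqrt{\ell^2+\rho^2})$. Then
$|\nabla\phi_\ell|^2\le\cos^2\alpha+\rho^2(\ell^2+\rho^2)^{-1}\sin^2\alpha$, and the other
properties are immediate.
\end{proof}

In particular, $\phi_\ell$ is a gauge for all $\ell\geq\ell_0$, where $\ell_0$ is a constant.

\begin{propo}\label{overshoot}
Let $u$ be a truncated solution with overshoot $R$.

{\rm(a)} We have $|u|+|\nabla u|\le C\min\{1,e^{-\lambda(\sigma-R)}\}$. In particular,
\begin{equation}\label{crude}
e^{c_*\sigma/2}\big(|u|+|\nabla u|\big)\le Ce^{\lambda R-\lambda_1|\sigma|/2}.
\end{equation}

{\rm(b)} Suppose that, for some positive $C_1$ and $\kappa$,
\begin{equation}\label{hypb}
e^{c_*\sigma/2}|u|\le C_1\big(1+e^{\lambda R-\kappa\rho}\big)\quad\text{in }H .
\end{equation}
Then $R\le C$, where $C$ also depends on $C_1$ and $\kappa$.
\end{propo}

\begin{proof}
(a) In $D=H\cap\{\phi_{\ell_0}>R\}$ we have $|u|\le\delta$. By \eqref{data} and Lemma~\ref{mp},
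\[
|u|\le\max\{\delta,C_0\}\,e^{-\lambda(\phi_{\ell_0}-R)}\quad\text{in }D .
\]
In $H\setminus D$ we have $\sigma\le R+\ell_0$. This proves the bound for $u$. The bound for
$\nabla u$ follows from elliptic estimates and \eqref{data}.

(b) Suppose that truncated solutions $u_j$, in half-spaces $H_j$, satisfy \eqref{hypb} and have
overshoots $R_j\to\infty$. The shifts $h_i$ may depend on $j$. Put $\ell_j=R_j/2$ and
\[
R_j':=\sup\{\phi_{\ell_j}(x):|u_j(x)|\ge\delta\}\in[R_j/2,R_j],\qquad\psi_j:=\phi_{\ell_j}-R_j' .
\]
Then $|u_j|\le\delta$ where $\psi_j>0$, and $|u_j|\le C_0e^{-\lambda R_j/2}e^{-\lambda\psi_j}$ on
$\partial H_j$. For large $j$, Lemma~\ref{mp} gives
\begin{equation}\label{ahead}
|u_j|\le\delta e^{-\lambda\psi_j}\quad\text{in }H_j\cap\{\psi_j>0\}.
\end{equation}

Choose $x_j$ with $|u_j(x_j)|\ge\delta$ and $\psi_j(x_j)\to0$. Then $\sigma(x_j)\to\infty$. So
\eqref{hypb} forces $\kappa\rho(x_j)\le\lambda R_j=2\lambda\ell_j$ for large $j$. By
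Lemma~\ref{round}, $|\nabla\psi_j(x_j)|\le1-\eta$ for a fixed $\eta>0$. Along a subsequence,
$\psi_j(x_j+x)\to\beta\,x\cdot n$ locally uniformly, where $|n|=1$, $0<\beta<1$, and
$c\beta\,n\cdot e=c_*$. In particular,
\[
c\,n\cdot e>c_* .
\]
We may also assume that $u_j(x_j+\cdot)$ converges to a bounded solution $u_\infty$ in
$H_\infty=\{y<L_\infty\}$, where $L_\infty\le+\infty$. It vanishes on $\partial H_\infty$, and
$|u_\infty(0)|\ge\delta$. By \eqref{ahead}, $|u_\infty|\le\delta e^{-\lambda\beta x\cdot n}$ where
$x\cdot n>0$. Both $\beta\,x\cdot n$ and $x\cdot n$ are gauges, so Lemma~\ref{mp} improves this
bound to $|u_\infty|\le\delta e^{-\lambda x\cdot n}$. Now Lemma~\ref{liouville}, with $a=0$ and
$\gamma=c_*$, gives $u_\infty\equiv0$. This is a contradiction.
\end{proof}

\section{Pyramidal fronts}\label{secpyr}

We use the notation of Theorem~\ref{Main}(i). Let $\chi\ge0$ be smooth, with $\chi=0$ on
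$(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Put $\chi_i=\prod_j\chi(s_j-s_i)$ and
\begin{equation}\label{u0pyr}
u_0:=\sum_i\chi_iU_i(s_i)\Big/\sum_i\chi_i .
\end{equation}
The denominator is at least $1$. By \eqref{decayU}, $u_0$ satisfies \eqref{data}. Moreover,
$u_0=U_i(s_i)$ in $\{\rho_i\ge1\}$.

The unit vector $\omega_i:=(ce-c_*\nu_i)/b$ is tangent to the $i$-th face. It points away from all
the edges of that face, since
\[
\omega_i\cdot(\nu_j-\nu_i)=\frac{c_*}{b}(1-\nu_i\cdot\nu_j)>0\quad\text{for }j\ne i .
\]
By continuity, we can fix $\vartheta\in(0,2/5]$ such that, for all $j\ne i$,
\begin{equation}\label{away}
z\cdot(\nu_j-\nu_i)\ge\vartheta|z|\qquad\text{whenever}\quad z\cdot\omega_i\ge(1-\vartheta)|z| .
\end{equation}

\begin{propo}\label{apriori}
There are positive constants $C$ and $\kappa$ such that \eqref{pyr} holds, in the domain of $u$, in
each of the following cases.

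{\rm(a)} $L<\infty$ and $u$ is a truncated solution with datum \eqref{u0pyr}.

{\rm(b)} $u$ is a wave that satisfies \eqref{pyr} with some positive constants $C'$ and $\kappa'$.

\noindent In case {\rm(b)}, $C$ and $\kappa$ do not depend on $C'$ and $\kappa'$.
\end{propo}

\begin{proof}
In both cases $u$ is a truncated solution. Let $R$ be its overshoot. Fix $i$, and write $U=U_i$ and
$\omega=\omega_i$. We will prove that
\begin{equation}\label{face}
e^{c_*\sigma/2}|u-U(\sigma)|\le Ce^{\lambda R-\kappa\rho}\quad\text{in }P_i\cap H .
\end{equation}
These bounds, for all $i$, imply \eqref{hypb}. Proposition~\ref{overshoot} then gives $R\le C$, and
\eqref{pyr} follows. Steps 1 to 3 prove \eqref{face} in case (a), and Step 4 treats case (b). We set
\[
\theta:=\frac b8,\qquad\eps:=\min\Big\{\frac\vartheta4,\frac{\theta\vartheta}{20c_*}\Big\},\qquad
\kappa:=\frac{\lambda_1\eps}{16},
\]
and take a parameter $\tau$ with $0<\tau\le\min\{\vartheta/2,\ \lambda_1\eps/(2\theta)\}$.

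\medskip
{\it Step 1. The weight.} Let $x_0\in\R^N$ be a point with $s_i(x_0)=0$ and $d:=\rho_i(x_0)$ large.
Write $x=x_0+s\nu_i+z$ with $z\perp\nu_i$, so that $s=s_i$. In Section~\ref{seckey} we take $x_0$ as
origin, $n=\nu_i$, $\gamma=c_*$, and
\[
g(z):=\theta\Big((1+\tau)\,\omega\cdot z-\sqrt{\ell^2+|z|^2}\Big),\qquad\ell:=\frac4{\tau b}.
\]
Let $\hat z=z/\sqrt{\ell^2+|z|^2}$ and $\Pi=1+\tau-\omega\cdot\hat z\in[\tau,3]$. Then
$\omega\cdot\nabla g=\theta\Pi$, and
\[
|\nabla g|^2=\theta^2|(1+\tau)\omega-\hat z|^2\le2(1+\tau)\theta^2\Pi\le4\theta^2\Pi .
\]
Since $g$ is concave and $ce=c_*\nu_i+b\omega$,
\[
q\ge\theta\Pi(b-4\theta)\ge\frac{\theta\tau b}2=\frac{2\theta}\ell\ge2|D^2g|,\qquad
Z\cdot e=\frac bc\,(b-\theta\Pi)>0 .
\]
Thus \eqref{key2} holds in $\Omega=H$, with $q_0=\theta\tau b/2$.

\medskip
{\it Step 2. The cutoff.} Let $D=d+|z|$, and define
\[
G:=\{z:|z|\le d/4\}\cup\{z:\omega\cdot z\ge(1-\vartheta)|z|\},\qquad Q:=\{z\in G,\ |s|\le\eps D\}.
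\]
By \eqref{away}, and since $\rho_i$ is $2$-Lipschitz, we have $\rho_i(x_0+z)\ge\vartheta D$ for
$z\in G$. Hence
\begin{equation}\label{rhoQ}
\rho_i\ge\vartheta D/2\quad\text{in }Q .
\end{equation}
For large $d$ it follows that $\rho_i\ge1$, $\sigma=s$, and $u_0=U(s)$ within distance $2$ of $Q$.

Let $Q'$ be the $1$-neighborhood of $Q$. Take a smooth $\zeta$ with values in $[0,1]$, equal to $1$
in $Q$ and to $0$ outside $Q'$, whose first and second derivatives are bounded by a dimensional
constant. Put $f=\zeta\,(u-U)$. This function vanishes on $\partial H$.

The support of $f$ may be unbounded. However, $f$ and $\nabla f$ are bounded, and $w$ is integrable
over $Q'\cap H$, as we now check. Since $|s|\le\eps D+2$ in $Q'$, and
$c(y-y_0)=c_*s+b\,\omega\cdot z$, we have $\omega\cdot z\le C_{L,x_0}+c_*\eps|z|/b$ in $Q'\cap H$.
Also $c_*\eps/b\le1/4$ by the choice of $\eps$. So $c_*s+g\le C_{L,x_0}-\theta|z|/4$ in $Q'\cap H$.
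Therefore \eqref{key2} holds for $f$: multiply $f$ by a further cutoff function and pass to the limit,
as in the proof of Lemma~\ref{liouville}.

Since $\F u=\F U=0$, the function $\F(U+f)$ vanishes almost everywhere outside $Q'\setminus Q$. It is
bounded by $C(|u-U|+|\nabla(u-U)|)$. At a point of $Q'\setminus Q$ there are two possibilities.

If $z\notin G$, then $|z|\ge D/5$, and $g\le\theta(\tau-\vartheta)|z|\le-\theta\vartheta D/10$. Since
$s\le\eps D+2$,
\[
w|\F(U+f)|^2\le Ce^{c_*\eps D-\theta\vartheta D/10}\le Ce^{-c_*\eps D}.
\]
If $z\in G$, then $|s|>\eps D$. By \eqref{crude}, \eqref{decayU}, and $g\le\theta\tau|z|$,
\[
w|\F(U+f)|^2\le Ce^{2\lambda R-\lambda_1\eps D+\theta\tau D}\le Ce^{2\lambda R-\lambda_1\eps D/2}.
\]
Integrating these bounds over $Q'$, we conclude that
\begin{equation}\label{L2face}
\int_{Q\cap H}w\,|u-U|^2dx\le C_\tau\,e^{2\lambda R-\lambda_1\eps d/4}.
\end{equation}

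\medskip
{\it Step 3. The pointwise bound.} Let $x\in P_i\cap H$. If $\rho(x)$ is bounded, or if
$|\sigma(x)|\ge\eps\rho(x)/4$, then \eqref{face} at $x$ follows from \eqref{crude} and
\eqref{decayU}. Otherwise take $x_0=x-\sigma(x)\nu_i$. Then $d\ge\rho(x)/2$ and $B_1(x)\subset Q$. In
this ball, $w\ge e^{c_*\sigma(x)}/C_\tau$. The function $u-U$ solves a linear system with principal
part $\Delta$ and bounded coefficients in $B_1(x)\cap H$, and it vanishes on
$B_1(x)\cap\partial H$. The local $L^2$ to $L^\infty$ estimate and \eqref{L2face} give \eqref{face}.
Note that $C$ depends on $\tau$, but $\kappa$ does not.

\medskip
{\it Step 4. Case {\rm(b)}.} We only have to justify \eqref{key2} for $f$ when $H=\R^N$. Multiply $f$
by a cutoff function of $z$ that equals $1$ for $|z|\le T$ and $0$ for $|z|\ge T+1$. By the
hypothesis, elliptic estimates, and \eqref{rhoQ}, the new contribution to $\|\F(U+f)\|_w^2$ is
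$O(T^Ne^{(\theta\tau-\kappa'\vartheta)T})$. It tends to zero if $\theta\tau<\kappa'\vartheta$. For
such $\tau$ we obtain \eqref{face} with the exponent $\kappa$ and with some finite constant.
Therefore $u$ satisfies the hypothesis of (b) with $\kappa'=\kappa$. We repeat the argument with a
fixed $\tau$ such that $\theta\tau<\kappa\vartheta$, and obtain \eqref{face} with a uniform constant.
\end{proof}

\section{Conical fronts}\label{seccone}

We use the notation of Theorem~\ref{Main}(ii), and write $r=\rho=|x'|$. For $u=u(r,y)$, equation
\eqref{problem} reads
\begin{equation}\label{radial}
u_{rr}+u_{yy}+\frac{N-2}r\,u_r+cu_y=\nabla W(u).
\end{equation}

\subsection{Conformal coordinates}
We straighten the interface by a conformal map, so that no second order errors appear. Let
\[
\xi=\xi_1+i\xi_2:=e^{-i\alpha}(r+iy),\qquad t+is:=\Phi(\xi):=\xi+iA\log(\xi\cos\alpha).
\]
Since $|\Phi'-1|=A/|\xi|$, the map $\Phi$ is injective in $\{\xi_1>2A\}$. Fix $\eps_0$ small and
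$t_0$ large. Then $(t,s)$ are coordinates in the sector
\[
\Sigma:=\{t>t_0,\ |s|<\eps_0t\}.
\]
In $\Sigma$, both $r$ and $y$ are comparable to $t$, and $\partial y/\partial t\ge\frac12\sin\alpha$.
Put $\mathcal E:=(|s|+\log t)/t^2$. From $t=\xi_1-A\arg\xi$ and $s=\xi_2+A\log(|\xi|\cos\alpha)$ we get
\begin{equation}\label{coords}
\Phi'=1+\frac{iA}t+O(\mathcal E),\qquad\frac1r=\frac1{t\cos\alpha}+O(\mathcal E),\qquad
s-\sigma=O(t\mathcal E).
\end{equation}

In the variable $\xi$, the drift in \eqref{radial} is the complex number
\[
Y=b+ic_*+\frac{N-2}{r}\,e^{-i\alpha}.
\]
In the variables $(t,s)$, the equation is $|\Phi'|^2\Delta u+(\Phi'Y)\cdot\nabla u=\nabla W(u)$. By
\eqref{coords}, we have $|\Phi'|^2=1+O(\mathcal E)$, $\operatorname{Re}(\Phi'Y)=b+O(1/t)$, and
\[
\operatorname{Im}(\Phi'Y)=c_*+\frac{Ab-(N-2)\tan\alpha}t+O(\mathcal E)=c_*+O(\mathcal E),
\]
by the choice of $A$. Therefore \eqref{radial} becomes
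\begin{equation}\label{flat}
\F_0u:=u_{tt}+u_{ss}+bu_t+c_*u_s-\nabla W(u)=\beta_1u_t+\beta_2u_s+\beta_3\nabla W(u),
\end{equation}
with $\beta_1=O(1/t)$ and $\beta_2,\beta_3=O(\mathcal E)$. Up to a rotation, $\F_0$ is the operator
$\F$ in dimension two.

Using a cutoff function, choose a smooth $\tilde\sigma(|x'|,y)$ that equals $s$ in
$\{t>2t_0,\ |s|<\eps_0t/2\}$, and equals the function $\phi_1$ of Lemma~\ref{round} outside $\Sigma$.
We can do this so that $\tilde\sigma-\sigma$ and the derivatives of $\tilde\sigma$ of orders $1$ to $3$
are bounded. Then $u_0:=U(\tilde\sigma)$ satisfies \eqref{data}.

\subsection{The estimate along the cone}

\begin{propo}\label{aprioricone}
There is a constant $C$ such that, for $L<\infty$, every truncated solution $u=u(|x'|,y)$ with datum
$U(\tilde\sigma)$ satisfies \eqref{cone} in $H$.
\end{propo}

\begin{proof}
Let $R$ be the overshoot of $u$. By Proposition~\ref{overshoot}(b), it suffices to prove that, for
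some constant $\kappa>0$,
\begin{equation}\label{facecone}
e^{c_*\sigma/2}|u-U(\sigma)|\le C\big((1+\rho)^{-1/3}+e^{\lambda R-\kappa\rho}\big).
\end{equation}

We work in the $(t,s)$ plane, and denote by $\Omega$ the part of $\Sigma$ where $y<L$. Let
$\eps\le\eps_0/4$ be small, and let $d$ be large depending on $\eps$. Let
$Q=\{t\ge d/2,\ |s|\le\eps t\}$. Define $Q'$ and $\zeta$ from $Q$ as in Step~2 of the previous proof,
and put $f=\zeta\,(u-U(s))$. This function vanishes on $\partial\Omega$. It has compact support, since
$y$ is comparable to $t$.

With $\theta=b/8$, we use the weight
\[
w=e^{c_*s+g(t)},\qquad e^{g(t)}:=\frac{t^2}{1+e^{\theta(d-t)}} .
\]
For $t\ge2/\theta$ we have $0<g'\le2\theta$ and $0\le-g''\le\theta g'$. Thus
$q=(b-g')g'-g''\ge2|g''|$. Also $Z=(b-g')\partial_t$ points out of $\Omega$ on $\{y=L\}$. Write
$X:=\|\F_0(U+f)\|_w$. Since $b-g'\ge b/2$, \eqref{key1} gives $\|f_t\|_w\le2X/b$.

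Next, $\partial_t(w/t)\ge w/t^2$, so an integration by parts gives the Hardy inequality
$\|f/t\|_w\le2\|f_t\|_w$. We also have $|\Delta f|\le|\F_0(U+f)|+C(|f|+|\nabla f|)$, and
$\nabla\log(w/t^2)$ is bounded. Multiplying $\Delta f$ by $wf/t^2$ and integrating by parts, we get
$\|\nabla f/t\|_w\le C\|f/t\|_w+CX$. Altogether,
\begin{equation}\label{three}
\|f_t\|_w+\|f/t\|_w+\|\nabla f/t\|_w\le CX ,
\end{equation}
with $C$ independent of $\eps$ and $d$.

We now bound $X$. In $Q$ we have $U+f=u$ and $\mathcal E\le2\eps/t$. So \eqref{flat} yields
\[
|\F_0(U+f)|\le\frac Cd|f_t|+\frac{C\eps}t\big(|f|+|\nabla f|\big)+C\mathcal E\big(|U|+|U'|\big)
\quad\text{in }Q\cap\Omega .
\]
By \eqref{decayU}, the square of the norm of the last term is at most
$C\int_{d/2}^\infty t^{-2}\log^2t\,dt\le Cd^{-2/3}$. In $Q'\setminus Q$, \eqref{flat} and \eqref{crude}
give $e^{c_*s}|\F_0(U+f)|^2\le Ce^{2\lambda R-\lambda_1|s|}$. At each point of this set, either
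$|s|>\eps t$ and $e^g\le t^2$, or $d/2-1\le t\le d/2$ and $e^g\le d^2e^{-\theta d/2}$. Using
\eqref{three}, we obtain
\[
X\le C\Big(\frac1d+\eps\Big)X+Cd^{-1/3}+C_\eps e^{\lambda R-\kappa_\eps d}
\]
for some $\kappa_\eps>0$. Fix $\eps$ so small that the first term on the right can be absorbed for
all large $d$. Then
\[
\|f/t\|_w\le C\big(d^{-1/3}+e^{\lambda R-\kappa_\eps d}\big).
\]

For $|t-d|\le1$, the weight $w/t^2$ is comparable to $e^{c_*s}$. By \eqref{flat}, $u-U$ solves a linear
system with principal part $\Delta$, bounded coefficients, and right-hand side
$O(\mathcal E(|U|+|U'|))$. We apply the local elliptic estimate at the points with $t=d$. Since $d$ is
arbitrary,
\[
e^{c_*s/2}|u-U(s)|\le C\big(t^{-1/3}+e^{\lambda R-\kappa_\eps t}\big)\quad\text{for $t$ large and }
|s|\le\eps t/2 .
\]
By \eqref{coords} and \eqref{decayU}, $e^{c_*s/2}|U(s)-U(\sigma)|\le Ct^{-1}\log t$. This proves
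\eqref{facecone} where $\rho$ is large and $|\sigma|\le\eps'\rho$, for some $\eps'>0$. At all other
points, \eqref{facecone} follows from \eqref{crude} and \eqref{decayU}.
\end{proof}

\section{Limits behind the front}\label{secwake}

Let $a$ be a nondegenerate global minimum point of $W$. Choose $\delta_1,\mu_1>0$ such that
$(p-a)\cdot\nabla W(p)\ge\mu_1|p-a|^2$ for $|p-a|\le\delta_1$. For a wave $u$,
\begin{equation}\label{suba}
(\Delta+c\partial_y-\mu_1)|u-a|\ge0\quad\text{where }0<|u-a|\le\delta_1 .
\end{equation}

\begin{lem}\label{liouvillea}
If a wave satisfies $|u-a|\le\delta_1$ in $\{x\cdot n>0\}$, where $|n|=1$ and $n\cdot e>0$, then
$u\equiv a$.
\end{lem}

\begin{proof}
Let $\gamma=c\,n\cdot e/2$. Then $e^{-\gamma x\cdot n}$ is a supersolution for the operator in
\eqref{suba}. Since $\mu_1>0$, the maximum principle holds for bounded subsolutions, and gives
$|u-a|\le\delta_1e^{-\gamma x\cdot n}$ in the half-space. The constant $a$ is $\gamma$-minimal, so
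Lemma~\ref{liouville} applies.
\end{proof}

\begin{propo}\label{wake}
The statement of Theorem~{\rm\ref{Main}(iii)} holds for every wave that satisfies \eqref{pyr} or
\eqref{cone}.
\end{propo}

\begin{proof}
Write $(U,P)$ for $(U_i,P_i)$ or for $(U,\R^N)$, and let $a=U(-\infty)$. Where $\sigma$ is bounded
below, the statement follows from \eqref{pyr} or \eqref{cone}. So we must show that $u(x_j)\to a$
whenever
\[
x_j\in P,\qquad\rho(x_j)\to\infty,\qquad\sigma(x_j)\to-\infty,\qquad\sigma(x_j)\ge-J\rho(x_j).
\]
It is enough to prove that $|u(x_j)-a|<\delta_1$ for large $j$. Indeed, this then applies to the
sequence $x_j+x$ for each fixed $x$, with a larger $J$. By Lemma~\ref{liouvillea}, every limit of
$u(x_j+\cdot)$ is then equal to $a$.

Suppose that $|u(x_j)-a|\ge\delta_1$ along a subsequence. Fix $T>0$ such that $|U-a|\le\delta_1/2$ on
$(-\infty,-T]$. Let $r_j=\rho(x_j)/4$ and
\[
\mathcal B_j:=\{x:\ |x'-x_j'|\le r_j,\ \sigma(x)\le-T,\ |u(x)-a|\ge\delta_1\}.
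\]
This closed set contains $x_j$ and lies in $P\cap\{\rho\ge2r_j\}$. Its points satisfy
$(y-y_j)\cos\alpha\le(4J+1)r_j$. Consider
\[
\psi_j(x):=\frac{\cos\alpha}{4(4J+1)}\,(y-y_j)-\frac{|x'-x_j'|^2}{r_j}.
\]
In $\mathcal B_j\cap\{\psi_j\ge0\}$ we have $y\ge y_j$ and $|x'-x_j'|\le r_j/2$. Hence $\psi_j$ attains
its maximum over $\mathcal B_j$ at a point $\tilde x_j$ with $|\tilde x_j'-x_j'|\le r_j/2$. By
\eqref{pyr} or \eqref{cone}, and by the choice of $T$, we have $\sigma(\tilde x_j)\to-\infty$. Thus, in
balls about $\tilde x_j$ whose radii tend to infinity, $|u-a|<\delta_1$ wherever
$\psi_j>\psi_j(\tilde x_j)$.

The vectors $\nabla\psi_j(\tilde x_j)$ are bounded and have a fixed positive vertical component, and
$D^2\psi_j\to0$. So a subsequence of $u(\tilde x_j+\cdot)$ converges to a wave $u_\infty$ that
satisfies the hypothesis of Lemma~\ref{liouvillea}. But $|u_\infty(0)-a|\ge\delta_1$, a contradiction.
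\end{proof}

The next proof uses only \eqref{pyr}. The existence of the wave is shown in Section~\ref{secfinal}.

\begin{proof}[Proof of Theorem~\ref{junction}]
Here $\sigma=y\cos\alpha-|x'|\sin\alpha$, $\rho=2|x'|\sin\alpha$, and $P_1=\{x'\le0\}$. Thus
\eqref{sectors} follows from \eqref{pyr} and Proposition~\ref{wake}.

Take $\delta_1$ and $\mu_1$ that work for both wells. By Proposition~\ref{wake},
$|u-a_i|\le\delta_1$ in $P_i\cap\{-2|x'|\le y\le\frac12|x'|\tan\alpha\}$ when $|x'|$ is large. We use
\eqref{suba} and the usual exponential barriers in balls of radius comparable to $|x'|$. This gives,
for some $\kappa>0$,
\[
|u-a_i|+|\nabla u|\le Ce^{-\kappa|x'|}\quad\text{in }P_i\cap\{-|x'|\le y\le0\}.
\]
Therefore
\[
\mathcal H(y):=\int_\R\Big\{\tfrac12|u_{x'}|^2-\tfrac12|u_y|^2+W(u)-\min W\Big\}dx'
\]
is finite for $y\le0$, and $|\mathcal H(y)|\le C(1+|y|)$. The equation gives
$\mathcal H'=c\int|u_y|^2dx'$. Hence $\mathcal H\ge-\mathcal H'/(2c)$, which means that
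$e^{2cy}\mathcal H$ is nondecreasing. This function tends to $0$ as $y\to-\infty$. It follows that
$0\le\mathcal H(y)\le\mathcal H(0)$, and that $\int_{\{y<0\}}|u_y|^2dx<\infty$.

Consequently, any limit $V$ of translates $u(x_j+\cdot)$ with $x_j\cdot e\to-\infty$ is independent of
$y$. By Fatou's lemma on horizontal strips of height one,
$\int\{\frac12|V'|^2+W(V)-\min W\}\le\mathcal H(0)$. So $V$ is a global minimum point of $W$ or a
standing wall.

Finally, suppose that no standing wall occurs. Since $\nabla W\ne0$ on the sphere
$|p-a_1|=\delta_1$, we have $|u-a_1|\ne\delta_1$ in some half-plane $\{y<y_0\}$. By connectedness,
$|u-a_1|<\delta_1$ there. The only critical point of $W$ in that ball is $a_1$. Hence $a_2=a_1$, and
every limit $V$ equals $a_1$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{secfinal}

\begin{proof}[Proof of Theorem~\ref{Main}]
{\em Part $($i$)$}. Let $\bar\nu=2(\cos\alpha)e-\nu_1\in S$. Assume first that $\bar\nu$ is one of the
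$\nu_i$. Then $\sigma\le y\cos\alpha+\max_ih_i$. For every $L<\infty$, Lemma~\ref{exist} provides a
minimizing truncated solution with datum \eqref{u0pyr}. By Proposition~\ref{apriori}(a), these
solutions satisfy \eqref{pyr} uniformly in $L$. Along a sequence $L\to\infty$ they converge in
$C^2_{\rm loc}$ to a wave. Both \eqref{pyr} and minimality pass to the limit.

If $\bar\nu$ is not among the $\nu_i$, we add a face with normal $\nu_{k+1}=\bar\nu$ and profile
$U_1$, and let $h_{k+1}\to+\infty$. The constants in \eqref{pyr} do not depend on $h_{k+1}$. On any
compact set, $\sigma$ and $\rho_1,\dots,\rho_k$ eventually agree with those of the original $k$ faces.
Hence a subsequence of these waves converges to the required one.

\medskip
{\em Part $($ii$)$}. Here $\sigma$ is bounded above in $H$ for $L<\infty$. We take the symmetric
truncated solutions of Lemma~\ref{exist}, apply Proposition~\ref{aprioricone}, and let $L\to\infty$.

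\medskip
{\em Part $($iii$)$}. This is Proposition~\ref{wake}.

\medskip
{\em Part $($iv$)$}. We use part (i) with $\nu_i\in K$, $h_i\ge0$, and $U_i=U$. Estimate \eqref{pyr}
has two consequences, with constants independent of the $h_i$. First, since $\sigma\ge\sigma_K$,
\begin{equation}\label{ivA}
|u|\le C_k\,e^{-c_*\sigma_K/2}.
\end{equation}
Second, for each $l\ge1$ there is a number $t_{k,l}$ such that every point of $\{\sigma=0\}$ lies within
distance $t_{k,l}$ of a point $\tilde x$ for which
\begin{equation}\label{ivB}
|u(\tilde x+x)-U(x\cdot\nu_i)|\le1/l\quad\text{for }|x|\le l,\text{ with some }i\le k .
\end{equation}
To find $\tilde x$, choose $i$ such that the given point lies in $P_i$, and move in the direction
$\omega_i$. This preserves $s_i$ and, by \eqref{away}, increases $\rho_i$ at a rate at least
$\vartheta$. These two facts prove (iv) when $K$ is finite with at least two elements. If $K$ is a
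single point, we take the planar wave.

Let now $K$ be infinite, and let $\nu_1,\nu_2,\dots$ be a dense sequence of distinct points of $K$.
Before choosing the shifts, fix an increasing sequence $T_k$ such that
\[
T_k\ge k\,(t_{k,k}+k)\qquad\text{and}\qquad C_k\,e^{-c_*T_k/(2k)}\le1/k .
\]
Given $h_1,\dots,h_k$, let $\mathcal W_k$ be the set of waves that satisfy \eqref{pyr} for the first $k$
faces, with the constants of Proposition~\ref{apriori}. This set is compact in $C^2_{\rm loc}$. It is
nonempty by part (i) and Proposition~\ref{apriori}(b).

Set $h_1=h_2=0$, and suppose that $h_1,\dots,h_k$ have been chosen. As $h_{k+1}\to\infty$, any limit of
elements of $\mathcal W_{k+1}$ satisfies \eqref{pyr} for $k$ faces, with the constants for $k+1$ faces.
By Proposition~\ref{apriori}(b), such a limit belongs to $\mathcal W_k$. We can therefore choose
$h_{k+1}\geq0$ so large that every element of $\mathcal W_{k+1}$ is within $2^{-k}$ of an element of
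$\mathcal W_k$, uniformly in $B_{2T_{k+1}}$.

Pick one wave in each $\mathcal W_k$, and let $u$ be the limit of a subsequence. For each $k$ there is
$u_k\in\mathcal W_k$ such that
\begin{equation}\label{ivC}
|u-u_k|\le2^{1-k}\quad\text{in }B_{2T_{k+1}} .
\end{equation}
Let $|x|$ be large, and define $k$ by $T_k\le|x|<T_{k+1}$. If $\sigma_K(x)\ge\eta|x|$ and $k\ge1/\eta$,
then \eqref{ivA} and \eqref{ivC} give $|u(x)|\le1/k+2^{1-k}$. This is the first assertion of (iv).

If $\sigma_K(x)=0$, then for every fixed $l\le k$,
\[
0\le\min_{i\le k}s_i(x)\le\min_{i\le l}x\cdot\nu_i+\max_{i\le l}h_i .
\]
Since the $\nu_i$ are dense in $K$, this shows that $\min_{i\le k}s_i(x)=o(|x|)$. Hence a vertical
displacement of size $o(|x|)$ takes $x$ to the interface of $u_k$. We apply \eqref{ivB} to $u_k$ at that
point, with $l=k$. Since $t_{k,k}+k\le|x|/k$, we have $\tilde x=x+o(|x|)$ and
$B_k(\tilde x)\subset B_{2T_{k+1}}$. The second assertion now follows from \eqref{ivC}.
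\end{proof}

\end{document}
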